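\documentclass[journal]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, mathrsfs}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\operatorname{E}}
\renewcommand{\IEEEQED}{\IEEEQEDopen}

\begin{document}

\title{Sequential detection of Markov targets: an elementary proof of asymptotic optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sequential detection of a finite-state Markov signal from noisy measurements is considered. Grossi and Lops proved that, as the error probabilities vanish, the sequential probability ratio test (SPRT) minimizes to first order every moment of the sample size. Their argument rests on large deviations for products of Markov random matrices. Here a short, self-contained proof is given, based on a weak law of large numbers and on the Bhattacharyya coefficient of a single measurement. Random matrix theory, the subadditive ergodic theorem and $r$-quick convergence are not used. The hypotheses are weakened as well: the transition matrix may be singular, and the log-likelihood ratios need only be integrable. The conditions are finally checked for a radar model.
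\end{abstract}

\section{Introduction}
\IEEEPARstart{W}{eak} moving targets can often be detected only by combining several frames of data, and the same is true of faults in a controlled plant. In such problems the measurements are naturally described by a hidden Markov model (HMM), and time is saved by letting the data decide how many of them are taken. For independent and identically distributed (i.i.d.) observations, the SPRT \cite{Wal1945} does so with the least average sample number \cite{Wal1948}. For a hidden Markov signal tested against i.i.d. noise, the main theorem of Grossi and Lops \cite[theorem IV.12]{Gro2008} gives an asymptotic counterpart, valid for all moments of the stopping time.

The established route to such results is due to Lai \cite{Lai1981}. It requires the normalized log-likelihood ratio to converge $r$-quickly or, in later versions, $r$-completely \cite{Tar2024, Tar2025}: in either case, a decay rate is needed for the probability of an arbitrarily small deviation from the limit. This is demanding for HMMs. In \cite{Gro2008} the limit is obtained, following \cite{Ler1992}, from Kingman's theorem \cite{Kin1968}, and its sign by conditioning on the infinite past. The rate is then derived, following \cite{Fuh2003}, from Bougerol's theory of products of invertible Markov random matrices \cite{Bou1988}, which calls for exponential moments, strong irreducibility and contraction. The work closest in method to the present one is that of Darwin and Kiefer \cite{Dar2022}. For general pairs of HMMs with a finite observation alphabet, they find the asymptotic mean of the stopping time by combining an almost sure limit, tied to Lyapunov exponents, with uniform integrability. In that setting, exponential error bounds had been obtained from Azuma's inequality in \cite{Kie2016}.

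This paper gives a simpler proof of the theorem of \cite{Gro2008}. As in \cite{Dar2022}, finding the limit is kept apart from controlling the tail. The main points are the following.
\begin{itemize}
\item[-] Whatever the past, the next measurement is drawn from a mixture of the state densities, and these mixtures form a compact set which excludes the noise density. This fact alone gives the signs of the limits and a geometric tail for the stopping time. The tail bound need not be sharp, since it only serves to dominate an integral.
\item[-] The sharp constant then requires only convergence in probability, with no rate. This follows from cutting the data into blocks.
\item[-] The invertibility and exponential moment assumptions of \cite{Gro2008} turn out to be unnecessary.
\end{itemize}

The individual tools are classical. Square roots of likelihood ratios were used to bound stopping times for i.i.d. data in \cite{Bau1994}, and for such data integrability is known to suffice for optimality \cite{Dra1999}. Multiplying worst-case affinities over a convex set of densities is a device of Le Cam and Birg\'e (see \cite{LeC1986}, and \cite{Bra2013} for adaptively chosen densities). The block argument is the elementary part of subadditive ergodic theory \cite{Kin1968}, applied to a variant of the inequality in \cite{Ler1992, Gro2008}. The lower bound is the usual change of measure \cite{Lai1981, Tar2024}, performed at a fixed time as in Stein's lemma. What is contributed here is their combination, which removes the need for large deviation theory.

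The model is described in section \ref{sec_model} and the test in section \ref{sec_test}. Section \ref{sec_asym} contains the analysis, section \ref{sec_radar} the radar example and section \ref{sec_concl} some closing comments. The longer proofs are collected in the Appendix.

\paragraph*{Notation} $P_i$ and $\E_i$ are probability and expectation under hypothesis $H_i$. The segment $(Z_s,\ldots,Z_t)$ is written $\mathbf{Z}_{s:t}$, and lower case letters stand for realizations. Also, $v^+=\max\{v,0\}$, $\lfloor v\rfloor$ is the integer part of $v$, and $u\sim v$ means that $u/v\to1$.

\section{Problem formulation}\label{sec_model}
Let $\{X_k\}_{k\geq1}$ be a homogeneous Markov chain on a set $\mathcal{S}$ of $M$ states, with initial distribution $\pi$ and probability $a(x,y)$ of moving from $x$ to $y$. The measurements $\{Z_k\}_{k\geq1}$ take values in an arbitrary measurable space $\mathcal{Z}$ carrying a $\sigma$-finite measure $\nu$. Under $H_0$ they are i.i.d. with density $f(\cdot|\theta_0)$. Under $H_1$ they are independent given the chain, and $Z_k$ has density $f(\cdot|X_k)$. The two densities of $\mathbf{Z}_{1:k}$ are therefore
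\begin{align}
f_{k,0}(\mathbf{z}_{1:k})&=\prod_{n=1}^k f(z_n|\theta_0),\notag\\
f_{k,1}(\mathbf{z}_{1:k})&=\sum_{\mathbf{x}_{1:k}\in\mathcal{S}^k}\!\pi(x_1)\prod_{n=2}^k a(x_{n-1},x_n)\prod_{n=1}^k f(z_n|x_n).\label{eq_density}
\end{align}

A test is a pair $(N,d)$, where $N$ is a stopping time of the measurements and $d\in\{0,1\}$ is the index of the accepted hypothesis; each event $\{N=k,\,d=i\}$ is determined by $\mathbf{Z}_{1:k}$. For $\alpha',\beta'\in(0,1)$, the class $\mathscr{T}(\alpha',\beta')$ consists of the tests with
\begin{equation}
P_0(N<\infty,\,d=1)\leq\alpha',\quad P_1(N<\infty,\,d=0)\leq\beta'.\notag
\end{equation}
The aim is to minimize the moments of $N$ over this class as $\alpha'+\beta'\to0$. No relation is imposed between $\alpha'$ and $\beta'$. It is convenient to put
\begin{equation}
L_0=|\ln\beta'|,\qquad L_1=|\ln\alpha'|.\notag
\end{equation}

\section{Detection procedure}\label{sec_test}
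Let $\Lambda_k(\mathbf{z}_{1:k})=f_{k,1}(\mathbf{z}_{1:k})/f_{k,0}(\mathbf{z}_{1:k})$ and $\Lambda_0=1$; the argument is omitted when it is $\mathbf{Z}_{1:k}$. Given boundaries $0<\gamma_0<1<\gamma_1<\infty$, the SPRT stops at
\begin{equation}
\tau=\inf\big\{k\geq1:\;\Lambda_k\notin(\gamma_0,\gamma_1)\big\},\notag
\end{equation}
and accepts $H_1$ if $\Lambda_\tau\geq\gamma_1$ and $H_0$ otherwise. By Wald's inequalities \cite{Wal1945}, its error probabilities are at most $1/\gamma_1$ and $\gamma_0$, so that $\gamma_1=1/\alpha'$, $\gamma_0=\beta'$ is one choice which places it in $\mathscr{T}(\alpha',\beta')$. In \cite{Gro2008} a detection also triggers an estimate of the trajectory. The estimate affects neither $\tau$ nor the decision, and plays no role in the theorem.

\section{Asymptotic analysis}\label{sec_asym}
Three conditions are in force throughout this section.
\begin{condition}\label{c1}
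The chain is irreducible and aperiodic, and $\pi$ is its stationary distribution.
\end{condition}
\begin{condition}\label{c2}
There is no distribution $c$ on $\mathcal{S}$ for which the mixture $g_c=\sum_{x\in\mathcal{S}}c(x)f(\cdot|x)$ equals $f(\cdot|\theta_0)$ $\nu$-almost everywhere.
\end{condition}
\begin{condition}\label{c3}
The ratios $\ell(z|x)=f(z|x)/f(z|\theta_0)$ satisfy $\E_i|\ln\ell(Z_1|x)|<\infty$ for all $x\in\mathcal{S}$ and $i=0,1$.
\end{condition}

\begin{remark}\label{rem_cond}
Theorem IV.12 of \cite{Gro2008} assumes conditions \ref{c1} and \ref{c2} and three more: for some $p>0$, the variables $\ell(Z_1|x)^{\pm p}$ are integrable under noise and under each state; $\ell$ is everywhere positive and finite; the transition matrix is invertible. The first of these implies condition \ref{c3}, because $p|\ln w|\leq w^p+w^{-p}$. Hence every model covered there is covered here.
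\end{remark}

By condition \ref{c1}, $\pi$ has positive entries. Condition \ref{c3} then forces the $M+1$ densities to be positive on the same set, up to $\nu$-null sets. After restricting $\mathcal{Z}$, they can be taken positive and finite everywhere.

The model enters the analysis only through the next two statements, which are proved in the Appendix.
\begin{lemma}\label{lem_aff}
The largest Bhattacharyya coefficient between a mixture and the noise,
\begin{equation}
\kappa=\sup_c\int\sqrt{g_c(z)f(z|\theta_0)}\,d\nu(z),\label{eq_kappa}
\end{equation}
lies in $(0,1)$ and, for every $k\geq0$,
\begin{equation}
\E_0\big[\Lambda_k^{1/2}\big]=\E_1\big[\Lambda_k^{-1/2}\big]\leq\kappa^k.\label{eq_aff}
\end{equation}
\end{lemma}
\begin{theorem}\label{thm_lln}
There are finite constants $\lambda_0<0<\lambda_1$ such that
\begin{equation}
\lim_{k\to\infty}\E_i\big|k^{-1}\ln\Lambda_k-\lambda_i\big|=0,\quad i=0,1.\notag
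\end{equation}
\end{theorem}
In particular, $k^{-1}\ln\Lambda_k\to\lambda_i$ in $P_i$-probability, and $\lambda_i=\lim_k k^{-1}\E_i[\ln\Lambda_k]$ are the constants of \cite{Gro2008}.

Both (\ref{eq_aff}) and theorem \ref{thm_lln} keep their form if the hypotheses are exchanged, which replaces $\Lambda_k$, $\gamma_1$, $\lambda_1$, $L_1$ with $1/\Lambda_k$, $1/\gamma_0$, $|\lambda_0|$, $L_0$. The remaining results use nothing else about the model, and so need only be proved under $H_1$. The first of them concerns termination.

\begin{proposition}\label{prop_tail}
For every $k\geq0$,
\begin{equation}
P_0(\tau>k)\leq\gamma_0^{-1/2}\kappa^k,\qquad P_1(\tau>k)\leq\gamma_1^{1/2}\kappa^k.\notag
\end{equation}
Hence all moments of $\tau$ are finite under both hypotheses.
\end{proposition}
\begin{IEEEproof}
If $\tau>k$ then $\Lambda_k<\gamma_1$. Markov's inequality for $\Lambda_k^{-1/2}$ and (\ref{eq_aff}) give
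\begin{equation}
P_1(\tau>k)\leq P_1(\Lambda_k<\gamma_1)\leq\gamma_1^{1/2}\kappa^k,\label{eq_tail}
\end{equation}
as claimed.
\end{IEEEproof}

The second shows that no test in the class can stop appreciably before time $L_i/|\lambda_i|$.
\begin{proposition}\label{prop_low}
For $i=0,1$ and every $\varepsilon\in(0,1)$,
\begin{equation}
\sup_{(N,d)\in\mathscr{T}(\alpha',\beta')}P_i\big(N\leq\varepsilon L_i/|\lambda_i|\big)\xrightarrow[\alpha'+\beta'\to0]{}0.\notag
\end{equation}
\end{proposition}
\begin{IEEEproof}
Fix $\eta\in(\varepsilon,1)$ and let $k=\lfloor\varepsilon L_1/\lambda_1\rfloor$. The event $A=\{N\leq k,\,d=1,\,\ln\Lambda_k\leq\eta L_1\}$ is determined by $\mathbf{Z}_{1:k}$, whence $P_1(A)=\E_0[\Lambda_k\mathbf{1}_A]\leq e^{\eta L_1}\alpha'=(\alpha')^{1-\eta}$. Therefore
\begin{equation}
P_1(N\leq k)\leq\beta'+(\alpha')^{1-\eta}+P_1(\ln\Lambda_k>\eta L_1).\notag
\end{equation}
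The right-hand side does not depend on the test. Its last term vanishes by theorem \ref{thm_lln}, since $k\to\infty$ and $\eta L_1/k\geq\eta\lambda_1/\varepsilon>\lambda_1$.
\end{IEEEproof}

The SPRT attains this bound in every moment. Indeed, theorem \ref{thm_lln} makes the tail of $\tau/L_i$ vanish pointwise beyond $1/|\lambda_i|$, and (\ref{eq_tail}) allows that limit to be integrated. This yields the main result (the details are in the Appendix).

\begin{theorem}\label{thm_main}
Assume conditions \ref{c1} -- \ref{c3}. Let the boundaries place the SPRT in $\mathscr{T}(\alpha',\beta')$ and satisfy $\ln\gamma_1\sim\ln(1/\alpha')$ and $\ln\gamma_0\sim\ln\beta'$. Then, for every real $r>0$, $\E_0[\tau^r]$ and $\E_1[\tau^r]$ are finite and, as $\alpha'+\beta'\to0$,
\begin{align}
\inf_{(N,d)\in\mathscr{T}(\alpha',\beta')}\E_0[N^r]&\sim\E_0[\tau^r]\sim\frac{|\ln\beta'|^r}{|\lambda_0|^r},\notag\\
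\inf_{(N,d)\in\mathscr{T}(\alpha',\beta')}\E_1[N^r]&\sim\E_1[\tau^r]\sim\frac{|\ln\alpha'|^r}{\lambda_1^r}.\notag
\end{align}
\end{theorem}
By remark \ref{rem_cond}, this contains \cite[theorem IV.12]{Gro2008}.

\begin{remark}
The almost sure (a.s.) limits in \cite{Gro2008} are not needed above, but are quickly recovered if Kingman's theorem \cite{Kin1968} is admitted. It states that $W_{0,k}/k$ converges a.s. for any integrable subadditive array whose joint law is shift invariant and for which $\inf_k\E[W_{0,k}]/k>-\infty$. The array in the proof of theorem \ref{thm_lln} is of this kind, so $k^{-1}\ln\Lambda_k\to\lambda_i$ a.s. Under $H_1$, almost every path of $\ln\Lambda_k$ is then bounded below, so that eventually $\ln\Lambda_{\tau-1}<\ln\gamma_1\leq\ln\Lambda_\tau$, with $\tau\to\infty$. Division by $\tau$ gives $\tau/L_1\to1/\lambda_1$ a.s., and likewise $\tau/L_0\to1/|\lambda_0|$ a.s. under $H_0$. By proposition \ref{prop_low}, it follows that $P_i(N>\varepsilon\tau)\to1$ uniformly over the class, for every $\varepsilon\in(0,1)$.
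\end{remark}

\section{Application to the radar model}\label{sec_radar}
In the surveillance model of \cite{Gro2008}, $\mathcal{S}$ is the set of resolution cells. Given the target position, a frame $Z_k=\{Z_k(x)\}_{x\in\mathcal{S}}$ has independent exponential components, with mean $1+\rho$ in the occupied cell, if any, and mean $1$ elsewhere; $\rho>0$ is the signal-to-noise ratio. Thus
\begin{equation}
\ln\ell(z|x)=\frac{\rho}{1+\rho}\,z(x)-\ln(1+\rho),\notag
\end{equation}
and condition \ref{c3} holds. So does condition \ref{c2}, since the sum of the components has mean $M+\rho$ under every mixture and mean $M$ under noise. Theorem \ref{thm_main} therefore applies to every motion model satisfying condition \ref{c1}. This includes singular transition matrices, which arise, for instance, when the Doppler cell is redrawn uniformly at each frame.

Moreover, the integral in (\ref{eq_kappa}) is here a concave and symmetric function of $c$. It is thus largest at the uniform distribution, and
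\begin{equation}
\kappa=\E_0\Bigg[\bigg(\frac1M\sum_{x\in\mathcal{S}}\ell(Z_1|x)\bigg)^{1/2}\Bigg].\notag
\end{equation}
For given boundaries, proposition \ref{prop_tail} then bounds the probability of a long dwell in terms of $M$ and $\rho$ alone, however the target moves.

\section{Conclusions}\label{sec_concl}
The first-order optimality of the SPRT for a Markov target has been derived from a weak law for the log-likelihood ratio and a geometric bound on its moment generating function at one point under each hypothesis. No rate of convergence to $\lambda_i$ is required. As a result, the theory of random matrix products can be dispensed with, together with the assumptions made in order to apply it.

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\appendix

This appendix proves lemma \ref{lem_aff} and theorems \ref{thm_lln} and \ref{thm_main}.

\begin{IEEEproof}[Proof of lemma \ref{lem_aff}]
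The integral in (\ref{eq_kappa}) is positive and equals
\begin{equation}
1-\frac12\int\Big(\sqrt{g_c(z)}-\sqrt{f(z|\theta_0)}\Big)^2d\nu(z),\notag
\end{equation}
which is less than $1$ by condition \ref{c2}. It is continuous in $c$, because its integrand is dominated by $f(\cdot|\theta_0)+\sum_xf(\cdot|x)$. Since $c$ ranges over a compact simplex, $0<\kappa<1$.

Both expectations in (\ref{eq_aff}) equal $B_k=\int\sqrt{f_{k,0}f_{k,1}}\,d\nu^k$, with $B_0=1$. By (\ref{eq_density}),
\begin{equation}
f_{k,1}(\mathbf{z}_{1:k})=f_{k-1,1}(\mathbf{z}_{1:k-1})\,g_c(z_k),\notag
\end{equation}
where $c$, the conditional law of $X_k$ given $\mathbf{Z}_{1:k-1}=\mathbf{z}_{1:k-1}$, does not depend on $z_k$. Integrating first over $z_k$ gives $B_k\leq\kappa B_{k-1}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of theorem \ref{thm_lln}]
Fix $i$ and let $C=1/\min_x\pi(x)$. Since $a(x,y)\leq C\pi(y)$, bounding a single transition in (\ref{eq_density}) gives
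\begin{equation}
\Lambda_{s+t}(\mathbf{z}_{1:s+t})\leq C\,\Lambda_s(\mathbf{z}_{1:s})\,\Lambda_t(\mathbf{z}_{s+1:s+t}).\notag
\end{equation}
The variables $W_{s,t}=\ln\big(C\Lambda_{t-s}(\mathbf{Z}_{s+1:t})\big)$ therefore satisfy $W_{s,u}\leq W_{s,t}+W_{t,u}$ for $s\leq t\leq u$. Their joint law is shift invariant, as the measurements are stationary. Also, $\Lambda_k$ is a convex combination of products $\prod_n\ell(Z_n|x_n)$, so that
\begin{equation}
|\ln\Lambda_k|\leq\sum_{n=1}^k\max_{x\in\mathcal{S}}|\ln\ell(Z_n|x)|.\notag
\end{equation}
By condition \ref{c3}, each $W_{s,t}$ is integrable and the sequence $\mu_m=\E_i[W_{0,m}]/m$ is bounded. Define $\lambda_i=\inf_{m\geq1}\mu_m$.

Fix $m$ and consider the blocks $Y_n=W_{nm,(n+1)m}$. They obey the ordinary law of large numbers,
\begin{equation}
\frac1q\sum_{n=0}^{q-1}Y_n\xrightarrow[q\to\infty]{}m\mu_m\quad\text{in }L^1(P_i).\label{eq_blocks}
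\end{equation}
To see this, let $h$ be bounded. The covariance of $h(Y_0)$ and $h(Y_n)$, $n\geq1$, is zero under $H_0$. It tends to zero under $H_1$, because the conditional law of $X_{nm+1}$ given $(\mathbf{X}_{1:m},\mathbf{Z}_{1:m})$ is a row of the $((n-1)m+1)$-th power of the transition matrix, and all rows tend to $\pi$. Hence the averages of $h(Y_n)$ have vanishing variance. Taking for $h$ the truncation at a high level changes each average, and its mean, by at most $\E_i|Y_0-h(Y_0)|$ in $L^1$. This is arbitrarily small, and (\ref{eq_blocks}) follows.

Now let $U_k=W_{0,k}/k-\lambda_i$ and $q=\lfloor k/m\rfloor$. By subadditivity,
\begin{equation}
U_k\leq\frac1k\sum_{n=0}^{q-1}Y_n+\frac{W_{qm,k}}{k}-\lambda_i.\notag
\end{equation}
Since $\E_i|W_{qm,k}|\leq\max_{j<m}\E_i|W_{0,j}|$, the right-hand side tends in $L^1$ to the constant $\mu_m-\lambda_i\geq0$. Thus $\limsup_k\E_i[U_k^+]\leq\mu_m-\lambda_i$ for every $m$, and so $\E_i[U_k^+]\to0$. But $\E_i[U_k]=\mu_k-\lambda_i\geq0$, whence
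\begin{equation}
\E_i|U_k|=2\E_i[U_k^+]-\E_i[U_k]\leq2\E_i[U_k^+]\to0.\notag
\end{equation}
As $W_{0,k}=\ln\Lambda_k+\ln C$, this is the required convergence.

Finally, Jensen's inequality and (\ref{eq_aff}) give $\E_0[\ln\Lambda_k]\leq2k\ln\kappa$ and $\E_1[\ln\Lambda_k]\geq-2k\ln\kappa$. Hence $\lambda_0\leq2\ln\kappa<0$ and $\lambda_1\geq-2\ln\kappa>0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of theorem \ref{thm_main}]
The moments are finite by proposition \ref{prop_tail}. For any test and any $\varepsilon\in(0,1)$,
\begin{equation}
\E_1[N^r]\geq(\varepsilon L_1/\lambda_1)^r\,P_1(N>\varepsilon L_1/\lambda_1).\notag
\end{equation}
Applying proposition \ref{prop_low} and then letting $\varepsilon\to1$ gives
\begin{equation}
\liminf_{\alpha'+\beta'\to0}\;\inf_{(N,d)\in\mathscr{T}(\alpha',\beta')}\frac{\E_1[N^r]}{L_1^r}\geq\frac1{\lambda_1^r}.\label{eq_lower}
\end{equation}

For the upper bound, put $b=\ln\gamma_1$ and
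\begin{equation}
G_b(t)=P_1\big(\ln\Lambda_{\lfloor tb\rfloor}<b\big),\quad t>0.\notag
\end{equation}
By the first inequality in (\ref{eq_tail}), $P_1(\tau>tb)\leq G_b(t)$. Therefore
\begin{align}
\frac{\E_1[\tau^r]}{b^r}&=\int_0^\infty rt^{r-1}P_1(\tau>tb)\,dt\notag\\
&\leq\frac1{\lambda_1^r}+\int_{1/\lambda_1}^\infty rt^{r-1}G_b(t)\,dt.\label{eq_upper}
\end{align}
For each $t>1/\lambda_1$, theorem \ref{thm_lln} gives $G_b(t)\to0$ as $b\to\infty$, because $b/\lfloor tb\rfloor\to1/t<\lambda_1$. By the second inequality in (\ref{eq_tail}), for all $b\geq1$,
\begin{equation}
G_b(t)\leq\kappa^{-1}\min\big\{1,(e^{1/2}\kappa^t)^b\big\}\leq e^{1/2}\kappa^{t-1},\notag
\end{equation}
where the last step uses $\min\{1,u^b\}\leq u$ for $u\geq0$. Since $t^{r-1}\kappa^t$ is integrable, the last integral in (\ref{eq_upper}) tends to zero by dominated convergence. As $b\sim L_1$,
\begin{equation}
\limsup_{\alpha'+\beta'\to0}\frac{\E_1[\tau^r]}{L_1^r}\leq\frac1{\lambda_1^r}.\notag
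\end{equation}
The SPRT belongs to $\mathscr{T}(\alpha',\beta')$, so this and (\ref{eq_lower}) prove both equivalences under $H_1$. Exchanging the hypotheses proves those under $H_0$.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{Wal1945}
A.~Wald, ``Sequential tests of statistical hypotheses,'' \emph{Ann. Math. Statist.}, vol.~16, pp.~117--186, 1945.

\bibitem{Wal1948}
A.~Wald and J.~Wolfowitz, ``Optimum character of the sequential probability ratio test,'' \emph{Ann. Math. Statist.}, vol.~19, pp.~326--339, 1948.

\bibitem{Gro2008}
E.~Grossi and M.~Lops, ``Sequential detection of Markov targets with trajectory estimation,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008. Statement numbers refer to the arXiv version of May 2008.

\bibitem{Lai1981}
T.~L. Lai, ``Asymptotic optimality of invariant sequential probability ratio tests,'' \emph{Ann. Statist.}, vol.~9, pp.~318--333, 1981.

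\bibitem{Tar2024}
A.~G. Tartakovsky, ``Nearly optimum properties of certain multi-decision sequential rules for general non-i.i.d. stochastic models,'' arXiv:2405.00928, 2024.

\bibitem{Tar2025}
A.~G. Tartakovsky, J.~Bartroff, C.-D. Fuh, and H.~Xing, ``Change, dependence, and discovery: Celebrating the work of T.~L. Lai,'' arXiv:2510.20023, 2025.

\bibitem{Ler1992}
B.~G. Leroux, ``Maximum-likelihood estimation for hidden Markov models,'' \emph{Stochastic Process. Appl.}, vol.~40, pp.~127--143, 1992.

\bibitem{Kin1968}
J.~F.~C. Kingman, ``The ergodic theory of subadditive stochastic processes,'' \emph{J. Roy. Statist. Soc. B}, vol.~30, pp.~499--510, 1968.

\bibitem{Fuh2003}
C.-D. Fuh, ``SPRT and CUSUM in hidden Markov models,'' \emph{Ann. Statist.}, vol.~31, pp.~942--977, 2003.

\bibitem{Bou1988}
P.~Bougerol, ``Th\'eor\`emes limite pour les syst\`emes lin\'eaires \`a coefficients markoviens,'' \emph{Probab. Theory Related Fields}, vol.~78, pp.~193--221, 1988.

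\bibitem{Dar2022}
O.~Darwin and S.~Kiefer, ``On the sequential probability ratio test in hidden Markov models,'' in \emph{Proc. CONCUR}, LIPIcs vol.~243, 2022, pp.~9:1--9:16; arXiv:2207.14088.

\bibitem{Kie2016}
S.~Kiefer and A.~P. Sistla, ``Distinguishing hidden Markov chains,'' in \emph{Proc. LICS}, 2016; arXiv:1507.02314.

\bibitem{Bau1994}
C.~W. Baum and V.~V. Veeravalli, ``A sequential procedure for multihypothesis testing,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, pp.~1994--2007, 1994.

\bibitem{Dra1999}
V.~P. Dragalin, A.~G. Tartakovsky, and V.~V. Veeravalli, ``Multihypothesis sequential probability ratio tests, Part I: Asymptotic optimality,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, pp.~2448--2461, 1999.

\bibitem{LeC1986}
L.~Le~Cam, \emph{Asymptotic Methods in Statistical Decision Theory}. New York: Springer, 1986.

\bibitem{Bra2013}
F.~G.~S.~L. Brand\~ao, A.~W. Harrow, J.~R. Lee, and Y.~Peres, ``Adversarial hypothesis testing and a quantum Stein's lemma for restricted measurements,'' arXiv:1308.6702, 2013.

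\end{thebibliography}

\end{document}
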